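\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Antiassociative products and hypersymplectic structures]{Antiassociative products and hypersymplectic structures on $\RR^{4n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary: 53C50, 53C26; Secondary: 22E25, 17A30.}

\begin{document}

\begin{abstract}
Andrada and Dotti showed that affine-symplectic data on $\RR^{2n}$ determine a 3-step nilpotent double Lie group with a complete invariant hypersymplectic metric, which is flat exactly when the group is 2-step nilpotent. We give a short proof based on a single antiassociative product on $\RR^{4n}$. The group law is obtained from one conjugation, and the geodesics are written in closed form.
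\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $4n$ with a metric $g$ of signature $(2n,2n)$, and let $J,E$ be fields of endomorphisms with
\begin{equation}\label{hs}
J^2=-\Id,\quad E^2=\Id,\quad JE=-EJ,\quad g(J\cdot,J\cdot)=g=-g(E\cdot,E\cdot).
\end{equation}
One calls $(J,E,g)$ \emph{hypersymplectic} when $\omega_1=g(J\cdot,\cdot)$, $\omega_2=g(E\cdot,\cdot)$ and $\omega_3=g(JE\cdot,\cdot)$ are closed. The notion is due to Hitchin \cite{Hi}, and four-dimensional metrics of this kind occur in the theory of $N=2$ strings \cite{OV}.

Compact examples were found on Kodaira surfaces in \cite{K} and on 2-step nilmanifolds of higher dimension in \cite{FPPS}. Andrada and Dotti \cite{AD} then gave a general construction, whose input is a symplectic form on $\RR^{2n}$ and two compatible affine structures $\nabla,\nabla'$. Their main result (Theorems 2.1 and 4.1--4.3 of the arXiv version) is that an explicit polynomial law makes $\RR^{4n}$ a 3-step nilpotent double Lie group with a left-invariant hypersymplectic structure. The metric is always complete, and its flatness is equivalent both to 2-step nilpotency and to the vanishing of all $\nabla_x\nabla'_y$. Here and below, ``$k$-step'' means ``at most $k$-step''.

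Later work has placed these Lie algebras in wider structure theories (see \cite{NB,BB,CG}). The closest is that of Bajo and Sanmart\'{\i}n. In \cite{BS1} they describe pseudo-K\"ahler Lie algebras with abelian complex structure through complex commutative associative algebras with a Hermitian form, and in \cite{BS2} they treat the hypersymplectic case and classify it up to dimension $8$.

Our aim is to prove the whole result of Andrada and Dotti with very little computation. They find the Levi-Civita connection after the group and the closed forms have been constructed. We take their formula for it as the definition of a product $uv$ on $\RR^{4n}=\RR^{2n}\otimes\RR^2$, before there is any Lie algebra. The key observation is that this product is antiassociative, and that its triple products factor as a symmetric tensor times a $2\times2$ determinant. Its commutator, its curvature and its geodesics then satisfy
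\[
[[u,v],w]=-u(vw),\qquad R(u,v)w=4\,u(vw),\qquad \gamma(t)=\exp\bigl(tu-\tfrac12t^2u^2\bigr).
\]
These formulas give the Jacobi identity, nilpotency, the flatness criterion and completeness. The forms $\omega_i$ are parallel by construction. Only textbook facts about connections and nilpotent groups are used.

The product and the group are the subject of \S2. The hypersymplectic structure is obtained in \S3, and its curvature and geodesics in \S4. A non-flat example for each $n\geq2$ appears in \S5, and \S6 compares the argument with earlier ones.

\section{An algebra and a group law on $\RR^{4n}$}

This section passes from the data of \cite{AD} to an antiassociative algebra, and from that algebra to the group.

Fix a symplectic form $\omega$ on $V=\RR^{2n}$. The data are two bilinear maps $\nabla,\nabla':V\times V\to V$ such that, for all $x,y\in V$,
\begin{gather}
\nabla_xy=\nabla_yx,\qquad \nabla'_xy=\nabla'_yx,\label{sym}\\
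\nabla_x,\ \nabla'_x\in\mathfrak{sp}(V,\omega),\label{sp}\\
\nabla_x\nabla_y=\nabla_y\nabla_x,\qquad \nabla'_x\nabla'_y=\nabla'_y\nabla'_x,\qquad \nabla_x\nabla'_y=\nabla_y\nabla'_x.\label{comm}
\end{gather}
By \eqref{sym} and \eqref{comm}, the trilinear map
\[ T(x,y,z)=\nabla_x\nabla'_yz \]
is totally symmetric.

Let $(A,B)$ be any of the pairs $(\nabla,\nabla)$, $(\nabla',\nabla')$, $(\nabla,\nabla')$, and consider
\[ F(x,y,z,s)=\omega(A_xy,B_zs)=-\omega(y,A_xB_zs). \]
This form is unchanged by $x\leftrightarrow y$ and by $z\leftrightarrow s$ because of \eqref{sym}, and by $x\leftrightarrow z$ because of \eqref{comm}. It is therefore totally symmetric, and so equals $F(z,s,x,y)=\omega(y,B_xA_zs)$. Hence $A_xB_z=-B_xA_z$, which for the three pairs reads
\begin{equation}\label{anti}
\nabla_x\nabla_y=0,\qquad \nabla'_x\nabla'_y=0,\qquad \nabla_x\nabla'_y=-\nabla'_x\nabla_y.
\end{equation}
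Every composition of three of these operators vanishes, since the last identity lets us make two of the same kind adjacent. In particular, $T$ vanishes whenever one of its arguments is a value of $\nabla$ or $\nabla'$.

Now let $\ngo=V\oplus V=V\otimes\RR^2$, where $x\otimes a=(a_1x,a_2x)$. Write $\nabla^a=a_1\nabla+a_2\nabla'$ and define a bilinear product on $\ngo$ by
\begin{equation}\label{prod}
(x\otimes a)(y\otimes b)=\nabla^a_xy\otimes b.
\end{equation}
Thus left multiplication by $(x,x')$ is $(\nabla_x+\nabla'_{x'})\otimes\Id$.

\begin{prop}\label{algebra}
For $u=x\otimes a$, $v=y\otimes b$ and $w=z\otimes c$,
\begin{equation}\label{key}
u(vw)=-(uv)w=\det(a,b)\,T(x,y,z)\otimes c.
\end{equation}
Consequently, for all $u,v,w\in\ngo$,
\begin{equation}\label{rules}
(uv)w=-u(vw)=v(uw),\qquad u(vw)+v(wu)+w(uv)=0,
\end{equation}
and every product of four elements of $\ngo$ is zero.
\end{prop}

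\begin{proof}
By \eqref{anti}, $\nabla^a_x\nabla^b_yz=\det(a,b)\,T(x,y,z)$. By \eqref{prod} and \eqref{sym},
\[ u(vw)=\nabla^a_x\nabla^b_yz\otimes c,\qquad (uv)w=\nabla^b_z\nabla^a_xy\otimes c, \]
and \eqref{key} follows. It implies \eqref{rules} by trilinearity, because $T$ is symmetric, $\det$ is skew, and any three vectors of $\RR^2$ satisfy
\[ \det(a,b)\,c+\det(b,c)\,a+\det(c,a)\,b=0. \]
Since moving parentheses only changes the sign, a product of four elements equals $\pm u_1(u_2(u_3u_4))$. This vanishes, as it involves a composition of three operators $\nabla^a_x$.
\end{proof}

Following \cite{LW}, a Lie group $N$ with Lie subgroups $N_+,N_-$ is called a \emph{double Lie group} if multiplication $N_+\times N_-\to N$ is a diffeomorphism. We shall use two standard facts about a connected, simply connected nilpotent Lie group \cite[\S1.2]{CoG}. Its exponential map $u\mapsto e^u$ is a diffeomorphism, and
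\begin{equation}\label{bch}
e^{P+Q}=e^P\,e^{Q-\frac12[P,Q]}\qquad\text{whenever $[P,Q]$ is central.}
\end{equation}

\begin{thm}\label{group}
Assume \eqref{sym}--\eqref{comm}, and put
\[
\alpha(x',y)=y+\nabla'_yx'-\tfrac12\nabla'_y\nabla_yx',\qquad
\beta(x',y)=x'-\nabla_{x'}y-\tfrac12\nabla_{x'}\nabla'_{x'}y.
\]
Then the law
\begin{equation}\label{law}
(x,x')\cdot(y,y')=\bigl(x+\alpha(x',y),\ \beta(x',y)+y'\bigr)
\end{equation}
makes $V\times V$ a 3-step nilpotent double Lie group $N$, with $N_+=V\times\{0\}$ and $N_-=\{0\}\times V$. Its Lie algebra is $\ngo$ with the bracket $[u,v]=uv-vu$, that is,
\begin{equation}\label{bracket}
[(x,x'),(y,y')]=(\nabla'_yx'-\nabla'_xy',\ \nabla_xy'-\nabla_yx').
\end{equation}
\end{thm}

\begin{proof}
The commutator of \eqref{prod} is \eqref{bracket}, by \eqref{sym}. The rules \eqref{rules} give
\begin{equation}\label{mixed}
[u,v]w=-2u(vw),\qquad w[u,v]=w(uv)+v(wu)=-u(vw).
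\end{equation}
Subtracting, we get
\begin{equation}\label{double}
[[u,v],w]=-u(vw).
\end{equation}
The cyclic identity in \eqref{rules} is therefore the Jacobi identity. The Lie algebra $\ngo$ is 3-step nilpotent because products of four elements vanish.

Let $N$ be the connected, simply connected group of $\ngo$. The abelian subalgebras $V\oplus0$ and $0\oplus V$ exponentiate to closed subgroups $N_+$ and $N_-$ with trivial intersection. We claim that
\begin{equation}\label{exchange}
e^{(0,x')}e^{(y,0)}=e^{(\alpha(x',y),0)}\,e^{(0,\beta(x',y))}.
\end{equation}
Put $X=(0,x')$ and $Y=(y,0)$. By \eqref{bracket},
\[ \Ad(e^{-Y})X=X-[Y,X]+\tfrac12[Y,[Y,X]]=(p,q), \]
where $p=\nabla'_y(x'-\frac12\nabla_yx')$ and $q=x'-\nabla_yx'$. For $P=(p,0)$ and $Q=(0,q)$ we have
\[
[P,Q]=(-\nabla'_qp,\nabla_qp)=\bigl(0,T(q,y,x'-\tfrac12\nabla_yx')\bigr)=\bigl(0,T(x',x',y)\bigr),
\]
since $T$ vanishes on values of $\nabla$. This element is a triple product by \eqref{key}, so it is central. Now \eqref{bch} yields
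\[ e^Xe^Y=e^Ye^{P+Q}=e^{Y+P}\,e^{Q-\frac12[P,Q]}, \]
which is \eqref{exchange}.

The multiplication map $N_+\times N_-\to N$ is injective, as $N_+\cap N_-$ is trivial. It is a local diffeomorphism at the identity, and hence everywhere, by translating on the left by $N_+$ and on the right by $N_-$. Its image is thus open. By \eqref{exchange} the image is a subgroup, so it is all of $N$. Therefore $(x,x')\mapsto e^{(x,0)}e^{(0,x')}$ is a diffeomorphism $V\times V\to N$, whose differential at the origin is the identity. In these coordinates \eqref{exchange} shows that the multiplication of $N$ is \eqref{law}.
\end{proof}

\begin{rem}
The identities \eqref{anti} are found in \cite[\S2]{AD}, and the one for a single affine structure is already in Baues and Cort\'es \cite{BC}. The splitting $V\otimes\RR^2$ is the real analogue of Salamon's $E\otimes H$ formalism \cite{Sa}; see \cite{DJS} for the split quaternionic setting. The vanishing of fourfold products is a known property of all antiassociative algebras (see \cite{Re}).
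\end{rem}

\section{The invariant hypersymplectic structure on $\RR^{4n}$}

We next show that the tensors considered in \cite{AD} are parallel for the connection defined by our product. On $\ngo$ they are
\begin{gather*}
J(x,x')=(-x',x),\qquad E(x,x')=(x,-x'),\\
g((x,x'),(y,y'))=-\omega(x,y')+\omega(x',y),
\end{gather*}
and they are extended to $N$ by left translation. In tensor notation,
\[
J=\Id\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
E=\Id\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
g=-\,\omega\otimes\det.
\]
As a product of two symplectic forms, $g$ is symmetric and nondegenerate. It is neutral because $V\oplus0$ is isotropic. The two matrices anticommute, their squares are $-\Id$ and $\Id$, and their determinants are $1$ and $-1$. This proves \eqref{hs}.

Let $D$ be the connection on $N$ with $D_uv=uv$ for left-invariant fields $u,v$. It has no torsion, since $[u,v]=uv-vu$. By \eqref{sp}, every left multiplication has the form $S\otimes\Id$ with $S\in\mathfrak{sp}(V,\omega)$. Such a map is skew for $g$ and commutes with $J$ and $E$, so $g$, $J$ and $E$ are parallel. The forms $\omega_1,\omega_2,\omega_3$ are then parallel too. For a torsion-free connection, parallel forms are closed and parallel endomorphisms have zero Nijenhuis tensor. This establishes the following.

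\begin{thm}\label{hyper}
The triple $(J,E,g)$ is a left-invariant hypersymplectic structure on $N$, with $J$ and $E$ integrable. Its Levi-Civita connection is $D$.
\end{thm}

\section{Geometry of the neutral metric}

The remaining assertions concern only $D$, so they can be read from Proposition \ref{algebra}.

\subsection{Curvature}
By \eqref{rules}, \eqref{mixed} and \eqref{double},
\begin{equation}\label{curv}
R(u,v)w=u(vw)-v(uw)-[u,v]w=4\,u(vw)=-4\,[[u,v],w].
\end{equation}
By \eqref{key}, this tensor is zero precisely when $T=0$. Moreover, the map $u\mapsto 4u(vw)$ has square zero, so its trace $\operatorname{Ric}(v,w)$ vanishes. We record the outcome.

\begin{thm}\label{flat}
The metric $g$ is Ricci flat. It is flat if and only if $N$ is 2-step nilpotent, and this happens if and only if $\nabla_x\nabla'_y=0$ for all $x,y\in V$.
\end{thm}

\subsection{Geodesics}
Let $\gamma$ be a curve in $N$, and let $\xi(t)\in\ngo$ be its velocity translated on the left to the identity. Expanding $\dot\gamma$ in a left-invariant frame shows that the acceleration of $\gamma$ is the left translate of $\dot\xi+\xi\xi$.

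Given $u\in\ngo$, write $u^2=uu$ and set
\begin{equation}\label{geo}
\gamma_u(t)=\exp\bigl(tu-\tfrac12t^2u^2\bigr),\qquad t\in\RR.
\end{equation}
Proposition \ref{algebra} gives $uu^2=u^2u=u^2u^2=0$. In particular $[u,u^2]=0$, so for this curve $\xi=u-tu^2$ and
\[ \dot\xi+\xi\xi=-u^2+u^2=0. \]
Hence $\gamma_u$ is the geodesic leaving the identity with velocity $u$. As left translations are isometries, we arrive at the last part of the result.

\begin{thm}\label{complete}
The geodesics of $(N,g)$ are the left translates of the curves \eqref{geo}. In particular, $g$ is complete.
\end{thm}

\begin{rem}
Each term of $DR$ is a product of four elements, so $DR=0$. Also, $(u\pm\frac12u^2)^2=u^2$, so the maps $u\mapsto u\pm\frac12u^2$ are mutually inverse. Thus $u\mapsto\gamma_u(1)$ is a diffeomorphism, and any two points of $N$ are joined by exactly one geodesic.
\end{rem}

\section{An explicit example}

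To see that non-flat metrics occur for every $n\geq2$, take $\omega=\sum_{i=1}^n e^{2i-1}\wedge e^{2i}$ and
\[
\nabla_xy=x_1y_1\,e_4+(x_1y_3+x_3y_1)\,e_2,\qquad
\nabla'_xy=x_1y_1\,e_3-(x_1y_4+x_4y_1)\,e_2.
\]
The trilinear forms
\begin{align*}
\omega(\nabla_xy,z)&=-(x_1y_1z_3+x_1y_3z_1+x_3y_1z_1),\\
\omega(\nabla'_xy,z)&=x_1y_1z_4+x_1y_4z_1+x_4y_1z_1
\end{align*}
are symmetric, which gives \eqref{sym} and \eqref{sp}. Condition \eqref{comm} holds because $\nabla_x\nabla_y=\nabla'_x\nabla'_y=0$ and $\nabla_x\nabla'_yz=x_1y_1z_1\,e_2$. Since $T\neq0$, the group has nilpotency class exactly $3$ and $g$ is not flat.

The structure constants of \eqref{bracket} are integers here. By Malcev's theorem \cite{M}, a simply connected nilpotent group with rational structure constants has a cocompact lattice $\Gamma$. The left-invariant structure descends to $\Gamma\backslash N$, which is thus a compact, complete, non-flat hypersymplectic manifold.

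\section{Final comments}

Theorems \ref{group}, \ref{hyper}, \ref{flat} and \ref{complete} recover the result of Andrada and Dotti under the same hypotheses, with the same group law and the same tensors. The formula for $D$, the relation $R(u,v)=-4\ad_{[u,v]}$ and the fact that $\xi$ is affine in $t$ along geodesics are also theirs. The contribution here is the proof, which shortens that of \cite{AD} at five points.
\begin{enumerate}
\item[(i)] One symmetry argument for $F$ replaces three separate chains of identities.
\item[(ii)] Formula \eqref{key} replaces the block matrix computations for nilpotency and for curvature, and it also gives the Jacobi identity.
\item[(iii)] The maps $\alpha$ and $\beta$ are produced by one conjugation. The four nonlinear identities expressing that they are compatible actions need not be verified, and the construction of \cite{LW} is not used.
\item[(iv)] Neither the differentials of the three forms nor the Levi-Civita connection has to be computed.
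\item[(v)] Completeness follows from $uu^2=u^2u=u^2u^2=0$, with no quadratic differential system to solve.
\end{enumerate}

Compared with the framework of \cite{BS1}, the argument needs no complexification, no Hermitian adjoints and no correspondence with an auxiliary class of algebras. The full text of \cite{BS2} was not available to us, so we make no detailed comparison with it, and we claim no priority for the by-products noted at the end of \S4.

\end{document}
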